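# A cutoff independent weak coupling limit of the equal-time connected Green function approach to temporal gauge Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Häuser, Cassing, Leupold and Thoma found numerically that truncations of the equal-time Green function hierarchy of SU(2)$_{2+1}$ Yang-Mills theory, up to the 4-point level, fail already at leading order in the weak coupling limit. They are ultraviolet divergent and violate Gauss law or energy conservation. We prove that the divergence of their equations persists at every truncation order $N\ge3$, and we show how to remove it. For every odd $N\ge3$, every group SU($N_c$) and every space dimension $d\geq2$ we give a closed scheme that conserves energy exactly and satisfies the retained, symmetrized Gauss law identities exactly. Its weak coupling limit is independent of the momentum cutoff and equals the $N$-point dynamics of the known zero mode Hamiltonian. All results are analytic. The limit $g\to0$ is taken before the cutoff is removed.

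## 1 Introduction

The low energy dynamics of nonabelian gauge fields lies outside ordinary perturbation theory. This is so even in a small volume, where the constant modes move in a quartic potential and have energies of order $g^{2/3}$ [1]. Nonperturbative tools include Hamiltonian lattice theory [2], Dyson-Schwinger equations [3] and hierarchies of equal-time Green functions [4, 5].

In $N$-point correlation dynamics [4] such a hierarchy is closed by dropping the connected functions of order higher than $N$. It was formulated for gauge theories in [6] and tested by Häuser, Cassing, Leupold and Thoma [7] for SU(2) on a two-dimensional torus, at weak coupling and for $N\le4$. They found slow oscillations of the field energies with large imaginary parts. For $N=2,3$ and $n$ plane waves, the frequencies grew like $g^{2/3}n^{1/3}$ and the amplitudes like $g^{2/3}n^{4/3}$. Enforcing Gauss law left the divergence in place and destroyed energy conservation. They attributed this to a missing cancellation between the 3- and 4-point vertices, and concluded that the method in these orders cannot describe the low energy response. We know of no later work that treats higher orders or removes these defects.

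In this article we do both. We compute the uncancelled term and show that it comes from the regularization, so that raising $N$ does not help. It disappears if the magnetic field is projected onto the momentum basis before it is squared. The main step is to show that the resulting cancellation survives the nonlinear truncation at every odd order, also when Gauss law and energy conservation are imposed.

Several ingredients have precedents:

- Matching the cutoff of a contact interaction to that of the corresponding exchange is known from light-cone quantization [8].
- Projecting the nonlinear term onto the discrete space of magnetic fields, and enforcing constraints explicitly, are used for the classical Yang-Mills equations [9, 10].
- We use a Schrieffer-Wolff generator [11] and second order averaging [12].
- The prescription for imposing Gauss law is that of [7], where an enlarged basis for the 3-point functions was also tried.

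Section 2 introduces the Hamiltonians, Section 3 the truncated equations and Section 4 the constraints. Section 5 states and proves the results, and Section 6 summarizes them. Appendix A contains the averaging lemma and Appendix B a bound that is uniform in the cutoff.

## 2 The temporal gauge Hamiltonian in a finite momentum basis

We consider SU($N_c$) on a torus of side 1 in $d\ge2$ space dimensions. Let $K=-K\subset2\pi\mathbb Z^d$ be a finite set with $n>0$ nonzero momenta, and let $P$ project onto the corresponding plane waves. The fields $A=PA$ and $\Pi=P\Pi$ are canonically conjugate in this basis. The zero mode may be kept or omitted. If it is omitted, all references to it are to be dropped.

With $(X\times X')^a=f^{abc}X^bX'^c$, the magnetic field is $B={\rm curl}\,A+g\Gamma(A,A)$, where

$$
({\rm curl}\,A)_{ij}=\partial_iA_j-\partial_jA_i,\qquad \Gamma(A,A')_{ij}=\tfrac12(A_i\times A'_j+A'_i\times A_j).
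$$

The scalar product $(\cdot,\cdot)$ includes the integral over space, the colour sum, and the sum over $i$ or over $i<j$. We compare the Hamiltonians

$$
H=\tfrac12\|\Pi\|^2+\tfrac12\|RB\|^2,\qquad R=1\quad\text{or}\quad R=P. \tag{1}
$$

The expectation values of the two terms are $E_{el}$ and $E_{mag}$. The choice $R=1$ is that of [7]. The choice $R=P$ changes only the 4-point vertex, and the two agree on smooth fields when the cutoff is removed.

Put $\varepsilon=g^{1/3}$ and make the canonical decomposition

$$
A=y+q/\varepsilon,\qquad \Pi=\eta+\varepsilon p,\qquad q=q_0+u,\qquad p=p_0+v. \tag{2}
$$

Here $y,\eta$ are transverse, $q_0,p_0$ are constant, and $u,v$ are longitudinal. We expand $u,v$ in a real orthonormal basis $\nabla\varphi_\alpha$, each $\varphi_\alpha$ having a single colour component, and write $\partial_\alpha=\partial/\partial u_\alpha$ and $\Delta=\sum_\alpha\partial_\alpha^2$. We expand $y,\eta$ in real orthonormal modes $e_j$ of frequency $\omega_j>0$. Then ${\rm curl}\,e_j=\omega_j\beta_j$, where the $\beta_j$ form an orthonormal basis of the curls with momenta in $K$.

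Inserting (2) into (1) gives $H=H_0+\varepsilon H_1+\varepsilon^2H_2+O(\varepsilon^3)$ with

$$
H_0=\tfrac12\sum_j(\eta_j^2+\omega_j^2y_j^2),\qquad H_1=\sum_j\omega_jy_jF_j,\qquad H_2=\tfrac12p^2+\tfrac12\|R\Gamma(q,q)\|^2+Y, \tag{3}
$$

where $F_j=(\beta_j,\Gamma(q,q))$ and $Y=2({\rm curl}\,y,\Gamma(q,y))$. The ground state energy of $H_0$ is $E_0=\frac12\sum_j\omega_j$.

For any curl-free field $w$ the product rule gives

$$
2\Gamma(\nabla\varphi,w)={\rm curl}(\varphi\times w). \tag{4}
$$

Hence $\Gamma(q,q)$ is the sum of the constant $\Gamma(q_0,q_0)$ and the curl $\Gamma(u,u+2q_0)$. The part of this curl with momenta in $K$ is $\sum_jF_j\beta_j$. The part outside $K$ comes from $\Gamma(u,u)$ alone. These three pieces are orthogonal, so

$$
H_2=h+\tfrac12\sum_jF_j^2+Y,\qquad h=h_0+h_L, \tag{5}
$$

$$
h_0=\tfrac12p_0^2+\tfrac12\|\Gamma(q_0,q_0)\|^2,\qquad h_L=\tfrac12v^2+W(u),\qquad W(u)=\tfrac12\|(R-P)\Gamma(u,u)\|^2 . \tag{6}
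$$

The operator $h_0$ is the leading small volume Hamiltonian of [1], written in $d$ dimensions. It does not depend on $K$. The potential $W$ acts on pure gauge modes and vanishes for $R=P$.

We shall also need the derivation

$$
D=i[\chi,\cdot\,],\qquad\chi=\sum_j\eta_jF_j/\omega_j .
$$

It annihilates $q$ and $\eta$, and $Dy_j=F_j/\omega_j$. Therefore

$$
DH_0=H_1,\qquad DH_1=\sum_jF_j^2 . \tag{7}
$$

## 3 Truncated equations of motion

Let $\mathcal A$ be the algebra of polynomials in $y,\eta,q,p$, and $\mathcal A_N$ the subspace of degree at most $N$. The equal-time Green functions up to order $N$ form a linear functional $m$ on $\mathcal A_N$ with $m(1)=1$. As in [7], $m$ need not be positive or hermitean.

Let $\hat m$ be the extension of $m$ to $\mathcal A$ whose connected functions of order higher than $N$ vanish. Connected functions of order three or more do not depend on operator ordering, so $\hat m$ is well defined for $N\geq2$. Each $\hat m(O)$ is a polynomial in $m$. The equations of $N$-point correlation dynamics are

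$$
\partial_t\,m(O)=\hat m(i[H,O]),\qquad O\in\mathcal A_N. \tag{8}
$$

We use three elementary properties.

(i) The closure $m\mapsto\hat m$ is exact for Gaussian functionals. It commutes with linear canonical transformations, since these preserve the order of a connected function.

(ii) The closure of a product over independent sets of modes is the product of the closures, since the logarithms of the generating functions add. If the Hamiltonian is a sum of independent parts, a product of solutions of (8) is therefore a solution.

(iii) For a Hamiltonian $\frac12\Pi^2+V(A)$ with polynomial $V$, the energy $\hat m(H)$ is conserved. To see this, let $Z(J)=\hat m(e^{J\cdot A})$. Then

$$
\hat m(i[H,e^{J\cdot A}])=\hat m\big(e^{J\cdot A}(J\cdot\Pi-\tfrac i2J^2)\big)=Z(J)\,S(J),
$$

where $S$ is a polynomial of degree at most $N$. Equation (8) says that $\partial_t\log Z=S$ through degree $N$. Both sides have degree at most $N$, so they are equal. Thus (8), with $\hat m$ on the left, holds for all polynomials in $A$. It also holds for $\Pi^2$, and hence for $H$.

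The initial condition is the Gaussian functional

$$
m_{in}=\rho\otimes\mu_{in}\otimes\lambda_{in}. \tag{9}
$$

Here $\rho$ is the vacuum of $H_0$, and $\mu_{in}$ is any centred Gaussian state of the zero modes. The value $\lambda_{in}(O)$ is obtained by applying $O$ to the constant wave function and setting $u=0$. Its only nonzero 2-point function is $\lambda_{in}(v_\alpha u_\beta)=-i\delta_{\alpha\beta}$.

The initial conditions of [7] are of this form. When the zero mode is kept, the transverse 2-point functions there differ from (9) by $O(\varepsilon^4)$, which affects none of the estimates below.

Free motion, $u\to u+\tau v$, turns $\lambda_{in}$ into the Gaussian functional $\lambda^0_\tau$ with

$$
\lambda^0_\tau(u_\alpha u_\beta)=-i\tau\delta_{\alpha\beta},\qquad\lambda^0_\tau(Ov_\alpha)=0\quad\text{for all }O. \tag{10}
$$

## 4 Gauss law constraints

We normalize the nonconstant components of $G=\partial_i\Pi_i+gA_i\times\Pi_i$ as

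$$
G_\alpha=-\varepsilon^{-1}(\varphi_\alpha,G)=v_\alpha-\varepsilon(\varphi_\alpha\times q,\eta)+O(\varepsilon^2).
$$

Equation (4) gives $\partial_\alpha F_j=\omega_j(e_j,\varphi_\alpha\times q)$. Since $Dv_\alpha=-\sum_j\eta_j\partial_\alpha F_j/\omega_j$, we obtain

$$
G_\alpha=v_\alpha+\varepsilon Dv_\alpha+O(\varepsilon^2). \tag{11}
$$

The Gauss law hierarchy reads $\hat m(OG_\alpha)=0$. As in [7], the constant component of $G$ is not imposed. All our equations commute with global colour rotations, so colour singlet data remain singlets.

Let $\mathcal B_N\subset\mathcal A_N$ consist of the polynomials that do not contain $v$. A complement is spanned by the products $Ov^\gamma$, where $\gamma$ is a nonzero multi-index and $O\in\mathcal B_{N-|\gamma|}$. For each such product we consider the identity

$$
\sum_\alpha\gamma_\alpha\,\hat m\big(Ov^{\gamma-1_\alpha}G_\alpha\big)=0, \tag{12}
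$$

where $\gamma-1_\alpha$ is $\gamma$ with its entry $\alpha$ lowered by one. For $|\gamma|=1$ these are all the identities $\hat m(OG_\alpha)=0$ with $O\in\mathcal B_{N-1}$. For several longitudinal momenta they are symmetrized over the one that is replaced, following [7]. We also consider the condition

$$
\hat m(H)=\hat m_{in}(H). \tag{13}
$$

Span $\mathcal B_N$ by normal ordered monomials in the transverse operators $b_j^\dagger,b_j$, multiplied by symmetrized monomials in $q_0,p_0,u$. Let $\mathcal B_N'$ be the span obtained when the operators $b_j^\dagger b_j$ themselves are admitted only through their differences. Then $\mathcal B_N=\mathcal B_N'\oplus\mathbb CH_0$, and both $\mathcal B_N$ and $\mathcal B'_N$ are invariant under the flow of $H_0$. We study three schemes.

- **U** (unconstrained): equation (8) on $\mathcal A_N$.
- **G** (Gauss law): equation (8) on $\mathcal B_N$, with the other Green functions determined by (12).
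- **GE** (Gauss law and energy): equation (8) on $\mathcal B'_N$, with the other Green functions determined by (12) and (13).

For $R=1$, schemes U and G extend those of [7] to arbitrary $N$. The scheme proposed here is GE with $R=P$.

In G and GE let $z$ denote the restriction of $m$ to $\mathcal B_N$ or $\mathcal B'_N$, respectively, with initial value taken from (9). At $\varepsilon=0$ the constraints read $m(Ov^\gamma)=0$ and, in GE, $m(H_0)=E_0$. They define an affine extension $m=\iota z$, and their Jacobian in the eliminated variables is constant and invertible. By the implicit function theorem, for bounded $z$ and small $\varepsilon$ they have a unique nearby solution

$$
m=\iota z+\varepsilon\,\iota_1(z)+O(\varepsilon^2). \tag{14}
$$

It is analytic in $\varepsilon$, with coefficients polynomial in $z$. Thus G and GE are closed systems of ordinary differential equations.

## 5 The weak coupling limit

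### 5.1 Results

Let $\tau=\varepsilon^2t=g^{2/3}t$. Let $\mu_\tau$ solve $N$-point correlation dynamics for $h_0$ with initial value $\mu_{in}$, and let $[0,T]$ be any interval on which it exists. Neither $\mu_\tau$ nor $T$ depends on the cutoff. Since (8) commutes with hermitean conjugation, $\hat\mu_\tau$ is real on hermitean operators.

Error terms in $\varepsilon$ are uniform in time on the stated intervals. Their constants may depend on $K$, $N$, $T$ and the observable. A bar denotes the average over a fixed window $\tau_1\le\tau\le\tau_2$ in $[0,T]$, which removes the fast transverse oscillations.

**Theorem 1.** *Let $R=P$ and let $N\ge3$ be odd. For every $K$ and all sufficiently small $\varepsilon$, the schemes U, G and GE have solutions for $0\le t\le T/\varepsilon^2$. In GE the identities (12) and energy conservation hold exactly. In all three schemes, for every $O\in\mathcal A$,*

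$$
\hat m_t(O)=(\rho\otimes\hat\mu_\tau\otimes\lambda^0_\tau)(O)+O(\varepsilon),\qquad\hat m_t(OG_\alpha)=O(\varepsilon), \tag{15}
$$

*and*

$$
\overline{E_{el}}=\tfrac12E_0+\tfrac12g^{2/3}\,\overline{\mu_\tau(p_0^2)}+O(g),\qquad
\overline{E_{mag}}=\tfrac12E_0+\tfrac12g^{2/3}\,\overline{\hat\mu_\tau(\|\Gamma(q_0,q_0)\|^2)}+O(g). \tag{16}
$$

*In particular, the terms of order $g^{2/3}$ are real and independent of $K$.*

For the Hamiltonian of [7] we define

$$
c_K=\frac{N_c(N_c^2-1)}4\sum_{\substack{k,k'\in K\setminus\{0\}\\ k+k'\notin K}}\sin^2\theta_{kk'}, \tag{17}
$$

where $\theta_{kk'}$ is the angle between $k$ and $k'$.

**Theorem 2.** *Let $R=1$.*

*(a) For every $N\ge3$, the longitudinal electric energy in scheme U is $g^{2/3}e(\tau)+O(g)$ on some interval $0\le\tau\le\tau_0$. The function $e$ is analytic, and $e(\tau)=c_K\tau^2+O(\tau^3)$. Gauss law is violated in the limit: $\sum_\alpha\hat m_t(v_\alpha G_\alpha)\to2e(\tau)$.*

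*(b) For odd $N\geq 3$ there are constants $C,\sigma_0>0$, independent of $K$, such that (a) holds with $\tau_0=\min(T,\sigma_0n^{-1/3})$ and, on this interval,*

$$
|e(\tau)-c_K\tau^2-ic_K'\tau^5|\le Cn^4\tau^8,\qquad c_K'\ge\frac{2c_K^2}{(N_c^2-1)\,n}. \tag{18}
$$

*(c) For odd $N\geq 3$, the total energy in scheme G changes by $-c_Kg^2t^2+O(g)$ for $0\le t\le T/\varepsilon^2$.*

For a spherical cutoff $|k|\le\Lambda$, the constant $c_K$ is of exact order $n^2$. Indeed, the pairs with $|k|,|k'|>3\Lambda/4$ and $\pi/3\le\theta_{kk'}\le\pi/2$ have $|k+k'|>\Lambda$ and $\sin^2\theta_{kk'}\ge3/4$. They make up a positive fraction of all pairs as $\Lambda\to\infty$.

At $\tau=\sigma n^{-1/3}$ with small fixed $\sigma>0$, (18) then bounds both the real and the imaginary part of $e$ from below by a positive multiple of $n^{4/3}$. Appendix B gives the matching upper bound. The exponents observed in [7] therefore hold at every odd order.

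### 5.2 Elimination of the transverse modes

We begin with scheme U, for either choice of $R$. Write $\mathcal L_r=i[H_r,\cdot\,]$. Equation (8) has the form

$$
\dot m=Mm+\varepsilon f_1(m)+\varepsilon^2f_2(m)+O(\varepsilon^3),\qquad Mm=m\circ\mathcal L_0,\qquad f_r(m)=\hat m\circ\mathcal L_r,
$$

with restriction to $\mathcal A_N$ understood. The operator $M$ is diagonalizable with imaginary eigenvalues. We apply Appendix A and use its notation ${\rm ad}$ and $\langle\cdot\rangle$.

Consider a vector field $m\mapsto\hat m\circ X$, with $X$ a linear map of $\mathcal A$. By property (i), ${\rm ad}$ replaces $X$ by $[\mathcal L_0,X]$. The mean replaces $X$ by the time average $\langle X\rangle$ of $e^{t\mathcal L_0}Xe^{-t\mathcal L_0}$. By (7) we have $[D,\mathcal L_0]=\mathcal L_1$. Hence

$$
f_1={\rm ad}\,s,\qquad s(m)=-\hat m\circ D, \tag{19}
$$

and the slow motion is generated by $f_{av}=\langle f_2+f_1's\rangle$.

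Let $\delta\hat m$ be the variation of the closure when $m$ is varied in the direction $s(m)$. Then $f_1's=\delta\hat m\circ\mathcal L_1$. Since $\mathcal L_1$ raises the degree by at most one, the truncation is harmless in this term whenever

$$
\delta\hat m=-\hat m\circ D\quad\text{on }\mathcal A_{N+1}. \tag{20}
$$

On $\mathcal A_N$ this holds by definition. In degree $N+1$ it holds in two cases.

1. *$N$ is odd and $m$ is even* under the reversal of all canonical variables. Since $\chi$ is cubic, $\hat m\circ D$ and $s(m)$ are odd. By (i), $\delta\hat m$ is odd too. Both sides of (20) therefore vanish on monomials of the even degree $N+1$.

2. *$N\ge3$ and $m$ is Gaussian.* Let $\xi$ be a linear combination of canonical variables. By Wick's theorem, $\hat m(De^\xi)/\hat m(e^\xi)$ is a polynomial of degree at most three in the coefficients of $\xi$. So the variation $-\hat m\circ D$ changes only connected functions that are retained.

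Where (20) holds, $f_2+f_1's=\hat m\circ(\mathcal L_2-D\mathcal L_1)$. Now

$$
D\mathcal L_1=\tfrac12[D,\mathcal L_1]+\tfrac12[D^2,\mathcal L_0],\qquad[D,\mathcal L_1]=i[DH_1,\cdot\,],
$$

and a commutator with $\mathcal L_0$ has zero mean. By (5) and (7) the terms $\sum_jF_j^2$ cancel. If $m$ satisfies (20) and is invariant under the flow of $H_0$, we obtain

$$
f_{av}(m)(O)=\hat m\big(i[h+\langle Y\rangle,O]\big),\qquad O\in\mathcal A_N, \tag{21}
$$

where $\langle Y\rangle$ is the time average of $Y$ under $H_0$. For $O\in\mathcal A_{N-1}$, condition (20) is needed only on $\mathcal A_N$, and (21) holds for every $m$.

The operator $Y$ is linear in $q$ and quadratic in $y$. Its expectation value in $\rho$ vanishes because $f^{abc}\delta^{ac}=0$. Thus $\langle Y\rangle$ is a sum of terms $q\,b_j^\dagger b_k$, which annihilate the transverse vacuum on both sides. It drops out of (21) whenever $m$ has the factor $\rho$.

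Let $N$ be odd, and let $\lambda_\tau$ solve $N$-point correlation dynamics for $h_L$ with initial value $\lambda_{in}$. Both $\mu_\tau$ and $\lambda_\tau$ are even, because their Hamiltonians and initial values are. By case 1, equation (21) and property (ii), the product $\rho\otimes\mu_\tau\otimes\lambda_\tau$ solves the averaged equation. It is invariant under the flow of $H_0$, so Appendix A gives

$$
m_t=\rho\otimes\mu_\tau\otimes\lambda_\tau+O(\varepsilon) \tag{22}
$$

on any compact interval on which $\mu_\tau$ and $\lambda_\tau$ exist.

For $R=P$ we have $\lambda_\tau=\lambda_\tau^0$. Since $\hat m(O)$ is polynomial in $m$, equations (10), (11) and (22) prove (15) for scheme U.

For $R=1$, equation (22) shows that the longitudinal modes decouple from the zero modes. This accounts for the insensitivity to the zero mode seen in [7] at $N=3$. Case 1 is not available at $N=2,4$, where that insensitivity was not seen. A different dependence of cumulant truncations on the parity of the order is known in spin models [13].

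### 5.3 The constrained schemes

Let $N$ be odd and $R$ arbitrary. A vertical bar denotes restriction to the space on which $z$ is defined. This space is invariant under $\mathcal L_0$, so (14) gives

$$
\dot z=Mz+\varepsilon f_1(\iota z)\big|+\varepsilon^2\big[f_2(\iota z)+f_1'(\iota z)\,\iota_1(z)\big]\big|+O(\varepsilon^3).
$$

Both $\iota$ and the restriction commute with the free flow. The first order term is therefore ${\rm ad}\,\tilde s$, with $\tilde s(z)=s(\iota z)|$. The averaged vector field is the mean of

$$
\big[f_2(\iota z)+f_1'(\iota z)\big(\iota_1(z)+\iota'\tilde s(z)\big)\big]\big|, \tag{23}
$$

where $\iota'$ is the linear part of $\iota$.

We evaluate (23) at $z=m|$ with $m=\rho\otimes\mu_\tau\otimes\lambda^0_\tau$. By (10), $m=\iota z$. We claim that $m+\varepsilon s(m)$ satisfies the constraints up to $O(\varepsilon^2)$.

For $O\in\mathcal A_{N-1}$, equations (11) and (19) show that the first order term in the expectation value of $OG_\alpha$ is

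$$
-\hat m\big(D(Ov_\alpha)\big)+\hat m(O\,Dv_\alpha)=-\hat m\big((DO)v_\alpha\big)=0 .
$$

The first order term in the energy is $\hat m(H_1-DH_0)=0$, and the right side of (13) is $E_0+O(\varepsilon^2)$. This proves the claim.

The restriction of $m+\varepsilon s(m)$ is $z+\varepsilon\tilde s(z)$. Comparison with (14) gives

$$
\iota_1(z)+\iota'\tilde s(z)=s(m).
$$

As $z$ is invariant under the free flow, the mean of (23) at $z$ is the restriction of (21).

Finally, $W(u)$ commutes with every element of $\mathcal B_N$. Hence the restriction of $\rho\otimes\mu_\tau\otimes\lambda_\tau^0$ solves the averaged equation for both choices of $R$. Appendix A and (14) now give existence for $t\le T/\varepsilon^2$ and the estimates (15) in schemes G and GE, also for $R=1$. In GE, (12) and (13) hold by construction.

### 5.4 Total, electric and magnetic energies

We first compute the energy drift in scheme G. Write $H=H'+\frac12\varepsilon^2v^2$ and $V=\frac12\|RB\|^2$. The argument for property (iii) shows that the equation of motion holds for $H'$. Therefore

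$$
\partial_t\hat m(H')=\varepsilon^2\hat m\big(i[\tfrac12v^2,V]\big)=\varepsilon^2\,\hat m\Big(\sum_\alpha(\partial_\alpha V)v_\alpha-\tfrac i2\Delta V\Big). \tag{24}
$$

The antisymmetry of $f^{abc}$ gives $\Delta F_j=0$. With $\Xi=\sum_{j,\alpha}(\partial_\alpha F_j)^2$ we thus have

$$
\Delta V=\varepsilon^2(\Xi+\Delta W)+O(\varepsilon^3).
$$

Next apply (12) with $O=\partial_\alpha H_1$, and use (15) and $\rho(y_j\eta_k)=\frac i2\delta_{jk}$:

$$
\sum_\alpha m\big((\partial_\alpha H_1)v_\alpha\big)=-\varepsilon\sum_\alpha\hat m\big((\partial_\alpha H_1)Dv_\alpha\big)+O(\varepsilon^2)=\tfrac i2\varepsilon\,\hat m(\Xi)+O(\varepsilon^2).
$$

By (15), the higher orders of $V$ contribute $O(\varepsilon^3)$ to $\hat m((\partial_\alpha V)v_\alpha)$. The terms with $\Xi$ cancel in (24), which leaves

$$
\partial_t\hat m(H')=-\tfrac i2\varepsilon^4\lambda^0_\tau(\Delta W)+O(\varepsilon^5)=-\tfrac14\varepsilon^4\tau\,\Delta^2W+O(\varepsilon^5).
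$$

Since $m(v^2)=O(\varepsilon)$, the total energy changes by

$$
-\tfrac18(\Delta^2W)\,\varepsilon^2\tau^2+O(\varepsilon^3). \tag{25}
$$

The number $\frac18\Delta^2W$ is the average of $W$ over independent standard normal variables $u_\alpha$. In this average the Fourier components of $u$ have covariance $\delta^{ab}\hat k_i\hat k_j$, with $\hat k=k/|k|$. By Wick's theorem, the component of $\Gamma(u,u)$ with momentum $Q$ has mean square norm

$$
f^{abc}f^{abc}\sum_{k+k'=Q}\ \tfrac12\sum_{i,j}\big(\hat k_i^2\hat k_j'^2-\hat k_i\hat k_j\hat k'_i\hat k'_j\big)=\tfrac12N_c(N_c^2-1)\sum_{k+k'=Q}\sin^2\theta_{kk'} .
$$

Summing over $Q\notin K$ and including the factor $\frac12$ in (6) gives $\frac18\Delta^2W=c_K$ for $R=1$. This proves Theorem 2(c). For $R=P$, equation (25) shows that the drift is only $O(\varepsilon^3)$, even without condition (13).

We now prove (16). For $R=P$, all three schemes satisfy $\hat m_t(H)=\hat m_{in}(H)+O(\varepsilon^3)$. Put $\tilde y_j=y_j+\varepsilon F_j/\omega_j$, so that

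$$
H=\tfrac12\sum_j(\eta_j^2+\omega_j^2\tilde y_j^2)+\varepsilon^2(h+Y)+O(\varepsilon^3).
$$

Each $F_j$ vanishes at $u=0$, so $\hat m_{in}(F_j^2)=0$ and $\hat m_{in}(H)=E_0+\varepsilon^2\hat m_{in}(h)+O(\varepsilon^3)$. By (15) and property (iii) for $h_0$, we have $\hat m_t(h+Y)=\hat m_{in}(h)+O(\varepsilon)$. Consequently

$$
\sum_j\hat m_t(\eta_j^2+\omega_j^2\tilde y_j^2)=2E_0+O(\varepsilon^3). \tag{26}
$$

The virial operator $\mathcal V=\frac12\sum_j(\tilde y_j\eta_j+\eta_j\tilde y_j)$ belongs to $\mathcal B'_3$, so its equation of motion holds in all three schemes. We have

$$
i[H,\mathcal V]=\sum_j(\eta_j^2-\omega_j^2\tilde y_j^2)-2\varepsilon^2Y+O(\varepsilon^3).
$$

Both $\hat m_t(Y)$ and $m_t(\mathcal V)$ are $O(\varepsilon)$. Averaging over a time interval of length $(\tau_2-\tau_1)/\varepsilon^2$ gives

$$
\overline{\textstyle\sum_j\hat m_t(\eta_j^2-\omega_j^2\tilde y_j^2)}=O(\varepsilon^3).
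$$

Together with (26), this shows that the averaged transverse electric energy is $\frac12E_0+O(\varepsilon^3)$. Adding $\frac12\varepsilon^2m_t(p^2)$ gives the first formula in (16). Subtracting it from the total energy gives the second. This completes the proof of Theorem 1.

### 5.5 Cutoff dependence of the unprojected Hamiltonian

Let $R=1$ and consider scheme U. The longitudinal electric energy is $\frac12\varepsilon^2m_t(v^2)$, and $v^2$ is invariant under the free flow. By Appendix A this energy is $\varepsilon^2e(\tau)+O(\varepsilon^3)$, where $e$ is the value of $\frac12v^2$ along the solution of the averaged equation. That equation is polynomial, so $e$ is analytic near $\tau=0$. The statement about Gauss law follows from (11).

Put $\mathcal L=i[h+\langle Y\rangle,\cdot\,]$ and let $N\ge4$. Since $v^2\in\mathcal A_{N-1}$, equation (21) shows that $e'(\tau)$ is the value of $\frac12\mathcal Lv^2$. This operator lies in $\mathcal A_4\subset\mathcal A_N$. At the Gaussian initial point we may apply (21) once more, by case 2. The terms with $\langle Y\rangle$ vanish in $\rho$, so

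$$
e^{(r)}(0)=\lambda_{in}\big((i[h_L,\cdot\,])^r\,\tfrac12v^2\big)=-\lambda_{in}\big((i[h_L,\cdot\,])^r\,W\big),\qquad r=1,2 .
$$

The term quadratic in $W$ is proportional to $\sum_\alpha(\partial_\alpha W)^2$ and vanishes at $u=0$. The other terms are the derivatives of $-\lambda^0_\tau(W)=c_K\tau^2$. This proves (a) for $N\ge4$. The case $N=3$ is contained in (b), which we prove next.

For odd $N$, equation (22) and property (iii) give $e(\tau)=\frac12\lambda_\tau(v^2)=-\hat\lambda_\tau(W)$. Replace $W$ by $\zeta W$ in $h_L$. The dilation $u\to\ell u$, $v\to v/\ell$ preserves $\lambda_{in}$ and commutes with the closure. It relates $(\tau,\zeta)$ to $(\tau/\ell^2,\ell^6\zeta)$ and multiplies $W$ by $\ell^4$. Hence $\hat\lambda_\tau(W)$ is $\tau^2$ times an analytic function of $\zeta\tau^3$. Only the powers $\tau^2,\tau^5,\tau^8,\dots$ occur in $e$, and the term in $\tau^5$ is of first order in $\zeta$.

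Free motion preserves $\mathcal A_N$, and $\lambda^0_\tau$ is Gaussian. The first order correction on $\mathcal A_N$ is therefore the same as without truncation:

$$
\lambda^{(1)}_\tau(O)=\int_0^\tau d\tau'\,\lambda_{in}\big(i[W(\tau'),O(\tau)]\big),\qquad u(\tau)=u+\tau v .
$$

The contraction $\lambda_{in}(u_\alpha(\tau)u_\beta(\tau'))=-i\tau\delta_{\alpha\beta}$ depends only on the time of the left factor. Let

$$
I_2=\sum_{\alpha,\beta}(\partial_\alpha\partial_\beta\Delta W)^2,\qquad I_4=\sum_{\alpha_1,\dots,\alpha_4}(\partial_{\alpha_1}\cdots\partial_{\alpha_4}W)^2 .
$$

The terms with two and with four contractions between the vertices give

$$
\lambda_{in}\big([W(\tau'),W(\tau)]\big)=-\tfrac18\tau\tau'(\tau^2-\tau'^2)\,I_2-\tfrac1{24}(\tau^4-\tau'^4)\,I_4 .
$$

The last term is the contribution of the connected 4-point function and is absent for $N=3$. Integration gives $e=c_K\tau^2+ic_K'\tau^5+O(\tau^8)$, with

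$$
c_K'=\frac{I_2}{32}\quad(N=3),\qquad c_K'=\frac{I_2}{32}+\frac{I_4}{30}\quad(N\ge5).
$$

The real matrix $\partial_\alpha\partial_\beta\Delta W$ has size $(N_c^2-1)n$ and trace $8c_K$. The Cauchy-Schwarz inequality gives the lower bound on $c_K'$ in (18).

By Appendix B, $\lambda_\tau$ exists and $e$ is holomorphic for $|\tau|\le2\sigma_0n^{-1/3}$, with $|e|\le C_0n^{4/3}$. Cauchy's estimate bounds the Taylor remainder on the disc of half this radius by $Cn^{4/3}(n^{1/3}|\tau|)^8$. This completes the proof of Theorem 2.

### 5.6 The remaining zero mode dynamics

In Theorem 1 the order $N$ enters the limit only through the truncation of the quantum mechanics of $h_0$. The commutator with $h_0$ raises the degree by at most two, and the closure is exact for $\mu_{in}$. For an observable of degree $r\le N$, the $j$-th derivative of $\mu_\tau$ at $\tau=0$ therefore equals that of the untruncated theory whenever $r+2(j-1)\le N$. Each Taylor coefficient becomes exact at a finite order $N$.

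For $N=3$ the functional $\mu_\tau$ remains a Gaussian state. Energy conservation bounds $\mu_\tau(p_0^2)$, so $\mu_\tau(q_0^2)$ grows at most quadratically and $T$ is arbitrary.

As an example take SU(2), $d=2$, and an isotropic pure Gaussian with variance $x^2$ per component. Its energy is $3\dot x^2+3/(4x^2)+3x^4$, where the dot denotes $d/d\tau$, and

$$
\ddot x=\frac1{4x^3}-2x^3 .
$$

The initial condition of [7], $x^2=\frac12$, is the equilibrium point. With $R=P$ the slow oscillations reported there for $N=3$ are thus absent at leading order. Small displacements from equilibrium oscillate with the cutoff independent frequency $\sqrt6\,g^{2/3}$.

## 6 Summary

For SU($N_c$) Yang-Mills theory on a torus in $d\ge2$ space dimensions we have shown the following.

- With the regularization of [7], the unconstrained equations are ultraviolet divergent and violate Gauss law at every order $N\ge3$. The leading coefficient (17) does not depend on $N$. It originates from the potential $W$ that the cutoff gives to pure gauge modes.
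- At every odd order this produces real and imaginary energies of size $g^{2/3}n^{4/3}$ after times of order $g^{-2/3}n^{-1/3}$. Imposing Gauss law instead produces the energy drift $-c_Kg^2t^2$.
- Projecting the magnetic field removes $W$. At every odd order $N\ge3$ the truncation preserves the resulting cancellation between the 3- and 4-point vertices.
- Scheme GE with the projected field satisfies the Gauss law identities (12) and energy conservation exactly. The whole hierarchy $\hat m(OG_\alpha)=0$ is recovered as $g\to0$. The averaged field energies at order $g^{2/3}$ are real and cutoff independent.

The obstructions found in [7] are thus removed in the regime in which they were found, already at the 3-point level.

The error bounds in $g$ are not uniform in the cutoff, and we do not claim a continuum limit at fixed coupling. Higher orders in $g^{2/3}$ are expected to need counterterms, as usual for a sharp cutoff. Convergence as $N\to\infty$ has been shown only for each Taylor coefficient in $\tau$.

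## Appendix A. Second order averaging

We recall a standard result [12] in the form used above. Consider in a finite dimensional space

$$
\dot z=Mz+\varepsilon f_1(z)+\varepsilon^2f_2(z)+O(\varepsilon^3).
$$

Here $M$ is diagonalizable with imaginary eigenvalues, $f_1$ and $f_2$ are polynomial, and the remainder is smooth and uniform on bounded sets. For a polynomial vector field $f$ with derivative $f'$ put

$$
({\rm ad}\,f)(z)=f'(z)Mz-Mf(z),\qquad\langle f\rangle(z)=\lim_{t\to\infty}\frac1t\int_0^tdt'\,e^{-t'M}f(e^{t'M}z).
$$

**Lemma.** *Suppose $f_1={\rm ad}\,s$ for a polynomial $s$, and let $f_{av}=\langle f_2+f_1's\rangle$. If $dz_{av}/d\tau=f_{av}(z_{av})$ on $[0,T]$ and $z(0)=z_{av}(0)+O(\varepsilon)$, then for small $\varepsilon$ the solution $z$ exists for $0\le t\le T/\varepsilon^2$, and*

$$
z(t)=e^{tM}z_{av}(\varepsilon^2t)+O(\varepsilon).
$$

*Proof.* In eigencoordinates of $M$, the map ${\rm ad}$ is diagonal on monomial vector fields, and $\langle\cdot\rangle$ projects onto its kernel. So there is a polynomial $s_2$ with ${\rm ad}\,s_2=f_2+f_1's-f_{av}$. The substitution $z=w+\varepsilon s(w)+\varepsilon^2s_2(w)$ is invertible on bounded sets for small $\varepsilon$ and gives

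$$
\dot w=Mw+\varepsilon^2f_{av}(w)+O(\varepsilon^3).
$$

The group $e^{tM}$ is bounded and commutes with $f_{av}$. Hence $\tilde w=e^{-tM}w$ satisfies $d\tilde w/d\tau=f_{av}(\tilde w)+O(\varepsilon)$. Gronwall's inequality gives $\tilde w-z_{av}=O(\varepsilon)$ as long as this difference is at most 1 in norm. For small $\varepsilon$ this covers all of $[0,T]$. ∎

## Appendix B. A bound uniform in the cutoff

Put $\tilde u=n^{1/6}u$, $\tilde v=n^{-1/6}v$ and $\sigma=n^{1/3}\tau$. Then $h_L=n^{1/3}\big(\frac12\tilde v^2+W(\tilde u)/n\big)$. The generating function $\Phi(J,S)=\log\hat\lambda(e^{J\cdot\tilde u}e^{S\cdot\tilde v})$ vanishes at $\sigma=0$. Equation (8) for $h_L$ is the part of degree at most $N$ of

$$
\partial_\sigma\Phi=J\cdot\partial_S\Phi-\tfrac i2J^2+\frac in\,e^{-\Phi}\big[W(\partial_J)-W(\partial_J-iS)\big]e^{\Phi}. \tag{27}
$$

Let $\kappa_r$ denote the connected functions of order $r$ in the Fourier basis. By translation invariance they vanish unless their momenta add up to zero. The Fourier coefficients of $W$ are bounded independently of $K$. We use the norm

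$$
\|\Phi\|=\max_{r\le N}\ n^{r/2-1}\sup|\kappa_r| .
$$

Consider a contribution of the last term of (27) to $\partial_\sigma\kappa_r$. Some number $\nu\ge1$ of the legs of the vertex are external. The other $4-\nu$ legs are divided into groups of sizes $l_j$. Group $j$ is attached to a connected function with $r_j$ further external legs, where $\sum_jr_j=r-\nu$.

Momentum conservation leaves at most $n^{l_j-1}$ choices for the momenta of group $j$. For $\|\Phi\|\le1$ the contribution is therefore bounded by a constant times

$$
n^{-1}\prod_jn^{l_j-1}\,n^{1-(l_j+r_j)/2}=n^{-1+\frac12[(4-\nu)-(r-\nu)]}=n^{1-r/2}.
$$

The number of such contributions depends only on $N$ and $N_c$. Each is multilinear in the $\kappa$'s, so the same estimate bounds its derivative. The first two terms of (27) are also bounded in this norm.

The truncated right side of (27) is thus bounded and Lipschitz on the complex unit ball, uniformly in $K$. Picard iteration gives a holomorphic solution with $\|\Phi\|\le1$ for $|\sigma|\le2\sigma_0$, where $\sigma_0$ depends only on $N$, $N_c$ and $d$.

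Finally, the 1-point functions vanish because $\lambda_\tau$ is even. So $e=\frac12n^{1/3}\lambda(\tilde v^2)$ is $\frac12n^{1/3}$ times a sum of $(N_c^2-1)n$ components of $\kappa_2$. On this disc we obtain

$$
|e|\le\tfrac12(N_c^2-1)\,n^{4/3}.
$$
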